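# A Short Proof of the Optimized Weak Structure Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannopoulou and Thilikos proved the following optimal form of the weak structure theorem of Robertson and Seymour. An $H$-minor-free graph either has treewidth $O_H(k)$ or, after deleting fewer vertices than are needed to make $H$ planar, contains a flat wall of height $k$ whose internal flaps have treewidth $O_H(k)$. We give a short proof that assumes only Menger's theorem, the two paths theorem, and the fact that planar graphs are minors of grids. No excluded grid theorem, flat wall theorem, or structure theorem is used.

## 1 Introduction

The algorithm of Robertson and Seymour for Disjoint Paths rests on a local description of the graphs that exclude a fixed minor [16]. This description, known as the *weak structure theorem* or *flat wall theorem*, offers three alternatives for a graph $G$, an $h$-vertex graph $H$, and an integer $k$:

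1. $H$ is a minor of $G$;
2. the treewidth of $G$ is bounded in terms of $h$ and $k$;
3. once a few vertices, the *apices*, are deleted, $G$ contains a flat wall of height $k$.

Informally, a wall is flat if everything inside its perimeter is planar, up to pieces that attach along at most three vertices. These pieces are called flaps, and the internal ones can be required to have bounded treewidth.

Giannopoulou and Thilikos [8] made both treewidth bounds linear in $k$ and used fewer apices than are needed to make $H$ planar. Their proof starts from the Graph Minors structure theorem [17] and a result on contractions of almost embeddable graphs [7].

Later work gives a second route, which is the simplest one we know of in the literature. One obtains a wall of linear height from the linear grid theorem for minor-free graphs. That theorem is due to Demaine and Hajiaghayi [4], and was reproved without the structure theorem by Kawarabayashi and Kobayashi [11]. One then applies a flat wall theorem of Kawarabayashi, Thomas, and Wollan [12] or of Chuzhoy [2], and finally controls the apices and the flaps. Sau, Stamoulis, and Thilikos [19] carry out such a combination, with more apices. Each of the first two steps is the main result of a separate paper.

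Here we prove the whole theorem directly. Three things keep the argument short.

- We describe two heavily intersecting systems of paths by a condition that is inherited by minors and by slices. We can therefore make a linkage unique twice, first to cut the graph into slices and then to make part of a slice planar.
- We label candidate walls by binary strings. Menger's theorem then eliminates all long jumps, and one application of the pigeonhole principle gives the optimal number of apices.
- We test each candidate for flatness directly, and never pass from a flat wall to a subwall.

Our constant is $2^{O(h^2\log h)}$. We do not compete with the polynomial constant in the linear grid theorem of [9], whose proof uses the structure theorem.

Most ingredients have antecedents, although we prove them all. Lemma 4 is a form of the mesh lemma of Diestel, Jensen, Gorbunov, and Thomassen [5], and the greedy search for a clique in Lemma 5 follows their strategy. Sweeping along a unique linkage goes back to [15]; see also [3, 10]. The alternative between many leaves and a long path of degree-two vertices comes from Leaf and Seymour [13]. Rerouting a path-like linkage into a grid appears in [1]; see also [6]. Lemma 6 is a known consequence of the two paths theorem [16]. In the main proof, the row of small walls and the separate treatment of far jumps, near jumps, and crosses follow [2, 12]. The use of a dominated grid to bound the apices follows [8], and the minimal choice that bounds the flaps is in the spirit of [12, 19]. Binary labelling is a standard device, used for instance in [14].

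Section 2 lists the three results that we assume. Section 3 defines flatness and states the theorem. Section 4 proves the linear grid theorem and constructs rural divisions, and Section 5 contains the main proof.

## 2 Preliminaries

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. For $Y\subseteq V(G)$, we write $N(Y)$ for the set of vertices outside $Y$ with a neighbor in $Y$. A vertex set is *connected* if it is non-empty and induces a connected graph. Two disjoint sets are *adjacent* if an edge joins them. We write $\mathbf{tw}(G)$ for the treewidth of $G$, and $\mathbf{an}(H)$ for the least number of vertices whose deletion makes $H$ planar.

**Paths.** An *$(L,R)$-path* meets $L$ exactly in its first vertex and $R$ exactly in its last. Disjoint always means vertex-disjoint.

**Proposition 1 (Menger).** *The maximum number of disjoint $(L,R)$-paths equals the minimum size of a vertex set meeting all $(L,R)$-paths.*

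**Observation 1.** *Let $\mathcal L,\mathcal R,\mathcal Q$ be three families, each consisting of $q$ disjoint connected sets, such that every member of $\mathcal Q$ meets every member of $\mathcal L\cup\mathcal R$. Let $L$ consist of one vertex from each member of $\mathcal L$, and $R$ of one vertex from each member of $\mathcal R$. Then there are $q$ disjoint $(L,R)$-paths.*

*Proof.* A set of fewer than $q$ vertices misses a member of each family, so it misses some $(L,R)$-path. ∎

**Planarity.** Given distinct vertices $c_1,c_2,c_3,c_4$, a *cross* consists of a $(c_1,c_3)$-path and a $(c_2,c_4)$-path that are disjoint.

**Proposition 2 (two paths theorem [20, 21]; see also [12]).** *Let $C=\{c_1,c_2,c_3,c_4\}\subseteq V(G)$. Suppose that $G$ has no cross and that $|N(Y)|\ge4$ for every non-empty $Y\subseteq V(G)\setminus C$. Then $G$ can be drawn in a closed disk with $c_1,c_2,c_3,c_4$ on the boundary in this order.*

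**Proposition 3 ([18]).** *A planar graph with at most $n$ vertices is a minor of the $(14n\times14n)$-grid.*

## 3 Statement of the main result

We use the notions of [8].

**Walls.** Let $E_{\ell,r}$ be the graph on $[\ell]\times[r]$ with all horizontal edges $\{(x,y),(x+1,y)\}$ and those vertical edges $\{(x,y),(x,y+1)\}$ for which $x+y$ is even. Its horizontal paths are its *rows*. The *wall of height $k$* is $E_{2k+2,k+1}$ with its two vertices of degree one removed. Its *corners* are the left and right ends $c_1,c_2$ of the lowest row and the right and left ends $c_3,c_4$ of the highest row. We put $C=\{c_1,c_2,c_3,c_4\}$. A *subdivided wall* $W$ is a subdivision of a wall, and its *perimeter* $P$ is its outer cycle.

**Compasses and rural divisions.** Let $W$ be a subdivided wall in $G$, and let $K'$ be the component of $G\setminus P$ containing $W\setminus P$. The *compass* of $W$ is $K=G[V(K')\cup V(P)]$. This presupposes $k\ge2$, since $W\setminus P$ is empty for $k=1$. The wall is *flat* if $K$ has no cross on the corners.

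For a subgraph $D$ of $K$, let $\partial D$ consist of the vertices of $D$ that lie in $C$ or are incident with an edge of $K$ outside $D$. A *rural division* of $K$ is a family $\mathcal D$ of subgraphs, called *flaps*, with the following properties.

1. The edge sets of the flaps are non-empty and partition $E(K)$.
2. Distinct flaps $D,D'$ satisfy $\partial D\ne\partial D'$ and $V(D)\cap V(D')=\partial D\cap\partial D'$.
3. Any two vertices of $\partial D$ are joined by a path of $D$ with no inner vertex in $\partial D$.
4. $|\partial D|\le3$ for every flap $D$.
5. The incidence graph of the hypergraph with hyperedges $\partial D$, $D\in\mathcal D$, can be drawn in a closed disk with $c_1,c_2,c_3,c_4$ on the boundary in this order. Moreover, for each flap $D$ there are $|\partial D|$ disjoint $(\partial D,C)$-paths in $K$.

A flap is *internal* if it is disjoint from $P$.

**Theorem 1 (Giannopoulou and Thilikos [8]).** *There is a computable function $f$ such that, for every graph $G$, every $h$-vertex graph $H$, and every $k\ge2$, at least one of the following holds.*

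1. *$H$ is a minor of $G$.*
2. *$\mathbf{tw}(G)\le f(h)\cdot k$.*
3. *For some $A\subseteq V(G)$ with $|A|\le\mathbf{an}(H)-1$, the graph $G\setminus A$ contains a flat subdivided wall of height $k$ whose compass has a rural division in which every internal flap has treewidth at most $f(h)\cdot k$.*

The proof is given in Section 5. If $h\le2$, a graph excluding $H$ has no edges. We therefore fix $h\ge3$ and put $m=\binom h2$.

## 4 Some auxiliary lemmata

Only Lemmata 5 and 6 are needed outside this section.

### 4.1 Webs and grids

Let $w\ge d\ge2$. A *$(w,q,d)$-web* consists of a graph $J$, sets $L,R\subseteq V(J)$ of size $w$, and a family $\mathcal Q$ of at least $q$ disjoint connected sets, such that

- **(W1)** $J$ has a *linkage*, meaning $w$ disjoint $(L,R)$-paths;
- **(W2)** for no $Q\in\mathcal Q$ does $J\setminus Q$ have $d$ disjoint $(L,R)$-paths.

Thus each $Q\in\mathcal Q$ misses fewer than $d$ paths of any linkage. The web is *rigid* if it has only one linkage and this linkage covers $V(J)$. Its paths, directed from $L$ to $R$, are then called *tracks*.

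**Lemma 1.** *Every web can be turned into a rigid web with the same parameters by deletions and contractions, with $L$ and $R$ replaced by their images.*

*Proof.* Consider three operations: contracting an edge inside a member of $\mathcal Q$, deleting an edge inside no member, and deleting a vertex in no member. Each keeps the members disjoint and connected. Each also preserves (W2), because disjoint paths in a minor lift to disjoint paths. Apply these operations for as long as (W1) can be preserved, and let $\mathcal P$ be any linkage of the result.

A vertex outside $\mathcal P$ and in no member could be deleted. A vertex outside $\mathcal P$ and in a member $Q$ has a neighbor in $Q$, since $Q$ meets $\mathcal P$, and it could be contracted into that neighbor. So $\mathcal P$ covers all vertices.

An edge of $\mathcal P$ inside a member could be contracted. An edge outside $\mathcal P$ and inside no member could be deleted. So the edges of $\mathcal P$ are exactly the edges inside no member, and this determines $\mathcal P$. ∎

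A *hub* of a web is a connected set $Z$ together with $h$ disjoint connected sets in $J\setminus Z$, its *spokes*, each of which meets $L$, meets $R$, and is adjacent to $Z$.

**Lemma 2.** *A $(w,2d,d)$-web with $w\ge13hd$ has a hub or a $(d\times d)$-grid minor.*

*Proof.* Both outcomes lift from minors, so we may assume that the web is rigid. Let $\Gamma$ be the graph on the tracks in which two tracks are adjacent if an edge of $J$ joins them. The tracks met by one member of $\mathcal Q$ lie in one component of $\Gamma$, which therefore has more than $12hd$ vertices. Choose a spanning tree $T$ of this component with as many leaves as possible. If $T$ has at least $h$ leaves, then the union of the other tracks is a hub, with $h$ leaves as spokes.

Otherwise $T$ is the union of fewer than $2h$ paths whose inner vertices have degree two in $T$. One of these paths has at least $6d\ge3d+5$ edges. Let $v$ be a vertex on it at distance at least three from both ends. Suppose that $vz$ is an edge of $\Gamma$ outside $T$, and let $v,v_1,v_2,\dots$ be the path of $T$ from $v$ to $z$. In $T+vz-v_1v_2$, the vertex $v_1$ is a new leaf. Unless $z=v_2$, so is $v_2$, and only $z$ can cease to be a leaf. This contradicts the choice of $T$. Hence $\Gamma$ has a path $P_1,\dots,P_{3d}$ all of whose vertices have degree two in $\Gamma$.

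Every $Q\in\mathcal Q$ meets one of $P_{d+1},\dots,P_{2d}$, and also meets a track other than $P_1,\dots,P_{3d}$. So $Q$ contains a $(P_1,P_d)$-path through the tracks $P_1,\dots,P_d$ only, or a $(P_{2d+1},P_{3d})$-path through $P_{2d+1},\dots,P_{3d}$ only. By symmetry, we may assume that there are $d$ disjoint paths $U_1,\dots,U_d$ of the first kind. Discard all tracks except $P_1,\dots,P_d$.

By rigidity, no track has a chord. Also, no two edges between $P_i$ and $P_{i+1}$ *cross*: there are no edges $xy'$ and $x'y$ with $x$ strictly before $x'$ on $P_i$ and $y$ strictly before $y'$ on $P_{i+1}$. Indeed, exchanging the tails of the two tracks along such edges would give a second linkage.

While some track edge does not join two different paths $U_j$, contract it, and replace each $U_j$ by a $(P_1,P_d)$-path in its image. This creates no chords or crossing edges. At the end, every vertex lies on some $U_j$, and the paths $U_j$ use only edges between consecutive tracks.

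Suppose that some $U_j$ has a *peak*, that is, a subpath $xvx'$ with $x$ before $x'$ on $P_i$ and $v$ on $P_{i+1}$. Choose a peak with $i$ minimum. Then $i>1$, since $U_j$ meets $P_1$ only once. The successor $z$ of $x$ on $P_i$ lies on another path $U_l$, and so lies strictly between $x$ and $x'$. As $1<i<d$, the vertex $z$ has two neighbors on $U_l$. Neither is $v$, and an edge from $z$ to any other vertex of $P_{i+1}$ would cross $xv$ or $x'v$. So both lie on $P_{i-1}$, which gives a lower peak, a contradiction.

Thus each $U_j$ meets each track exactly once. Since no edges cross, the paths $U_j$ occur in the same order on all tracks. Together with the tracks they form the $(d\times d)$-grid. ∎

**Lemma 3.** *A $(15h^2d,\,32h^3d,\,d)$-web has a $K_h$ minor or a $(d\times d)$-grid minor.*

*Proof.* We may assume that the web is rigid. We first order $V(J)$ so that every initial segment $X$ has the following property:

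> $X$ meets each track in an initial subpath, and only the last vertices of these subpaths have neighbors outside $X$.

Begin with the vertices of $L$. Suppose that we have reached a set $X$ with $L\subseteq X\ne V(J)$. Call a track *unfinished* if it is not contained in $X$, and let $x_P$ be the last vertex in $X$ of an unfinished track $P$. If the only neighbor of some $x_P$ outside $X$ is its successor on $P$, append that successor.

Otherwise each $x_P$ has another neighbor $y_P\notin X$, lying on an unfinished track $\pi(P)$. Take a cycle of the map $\pi$. Replace each $P$ on it by the path that follows $P$ to $x_P$, steps to $y_P$, and follows $\pi(P)$ to its end. This gives a second linkage, which is impossible. So the ordering exists.

For $0\le j\le2h-1$, let $X_j$ be the shortest initial segment containing $16h^2d\cdot j$ members of $\mathcal Q$. At most $15h^2d$ members meet both $X_{j-1}$ and its complement. Hence, for $j\ge1$, the *slice* $V_j=X_j\setminus X_{j-1}$ contains at least $h^2d$ members.

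Select $h$ members in each slice, and call a track *good* if it meets every selected member. Fewer than $2h^2$ members are selected, so at least $13h^2d$ tracks are good. Each good track passes through the slices in order, meeting each in a non-empty subpath. Let $L_j$ and $R_j$ be the sets of first and last vertices of these subpaths in $V_j$.

Disjoint $(L_j,R_j)$-paths in $J[V_j]$ extend along the tracks to disjoint $(L,R)$-paths. Therefore $J[V_j]$, with $L_j$, $R_j$, and the members contained in $V_j$, satisfies (W2) and is a web to which Lemma 2 applies. We may assume that each of the $h$ odd-numbered slices has a hub.

In an even-numbered slice, Observation 1, applied to the selected members, links any $h$ vertices of $L_j$ to any $h$ vertices of $R_j$. Use these paths, and the track edges between slices, to join the spokes of each hub to the spokes of the next. We obtain $h$ disjoint connected sets, each adjacent to all $h$ hubs. This is a $K_{h,h}$ minor, which contains a $K_h$ minor. ∎

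### 4.2 Grids and treewidth

**Lemma 4.** *If $\mathbf{tw}(G)\ge2hw$, then $G$ has disjoint connected sets $Z_1,\dots,Z_h$ such that, for all $i\ne j$, the graph $G\setminus(Z_1\cup\dots\cup Z_h)$ contains $w$ disjoint paths from $N(Z_i)$ to $N(Z_j)$.*

*Proof.* Put $n=hw$. Call a connected set $Y$ *large* if $G[Y\cup N(Y)]$ has no tree decomposition of width less than $2n$ with a bag containing $N(Y)$. A *chain* for $Y$ is a sequence of at most $n$ disjoint connected subsets of $V(G)\setminus Y$, each adjacent to the next, that together cover $N(Y)$ and contain at most one vertex of $N(Y)$ each.

Some component of $G$ is large and has the empty chain. Choose $Y$ minimal among the large sets that have a chain. By merging consecutive members, we may assume that each member contains exactly one vertex of $N(Y)$; if $N(Y)=\emptyset$, take the empty chain.

Let $S\subseteq Y$ with $1\le|S|\le n$. Some component $Y'$ of $G[Y\setminus S]$ is large, since otherwise we could attach the decompositions of these components to a new bag $N(Y)\cup S$. We have $N(Y')\subseteq N(Y)\cup S$, and by minimality $Y'$ has no chain.

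It follows that the chain has $n$ members. Otherwise take $S=\{v\}$, where $v\in Y$ is adjacent to the last member, if there is one. Appending $\{v\}$ would give a chain for $Y'$.

Split the chain into $h$ runs of $w$ consecutive members. Let $Z_i$ be the union of the $i$-th run, and put $X_i=Z_i\cap N(Y)$. Fix $i\ne j$, and let $F$ consist of the edges with one end in $Y$ and the other in $Y\cup X_i\cup X_j$. It suffices to find $w$ disjoint $(X_i,X_j)$-paths in $F$, since their interiors are the required paths.

If there are none, Menger's theorem gives a set $S$ with $|S|<w$ that separates $X_i$ from $X_j$ in $F$, and $|S|$ disjoint $(X_i,X_j)$-paths, each containing exactly one vertex of $S$. The set $S$ meets $Y$, because $Y$ is connected and adjacent to every vertex of $X_i\cup X_j$. Let $Y'$ be a large component of $G[Y\setminus S]$. It cannot have neighbors in both $X_i\setminus S$ and $X_j\setminus S$, so assume that it has none in $X_i\setminus S$.

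For each $v\in S\cap Y$, take the initial subpath from $x\in X_i\setminus S$ to $v$ of the path through $v$, and add it to the member of the chain containing $x$. Its inner vertices lie in a component of $G[Y\setminus S]$ adjacent to $x$, which is not $Y'$. So the enlarged member avoids $Y'$, and $v$ is its only possible vertex in $N(Y')$. We have built a chain for $Y'$, a contradiction. ∎

Put $\mu=16h^5$ and $c(h)=2h\mu^m$.

**Lemma 5.** *If $g\ge2$ and $\mathbf{tw}(G)\ge c(h)\cdot g$, then $G$ has a $K_h$ minor or a $(g\times g)$-grid minor.*

*Proof.* Suppose it has neither. We show the following by induction on $j\in[m]$. If each of the pairs $(L_1,R_1),\dots,(L_j,R_j)$ is joined by $\mu^jg$ disjoint paths in a subgraph $J$ of $G$, then $J$ has $j$ disjoint paths, one for each pair. This is clear for $j=1$.

For $j>1$, put $d=\mu^{j-1}g$, and consider $\mu d$ disjoint $(L_j,R_j)$-paths. If deleting one of them leaves $d$ disjoint paths for each of the other pairs, use that path and apply induction.

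Otherwise there are an index $i<j$ and at least $\mu d/m\ge32h^3d$ of these paths $Q$ for which $J\setminus Q$ has no $d$ disjoint $(L_i,R_i)$-paths. Shrink $L_i$ and $R_i$ to the ends of $15h^2d$ disjoint $(L_i,R_i)$-paths. We obtain a web that contradicts Lemma 3.

Now apply Lemma 4 with $w=\mu^mg$, and apply the statement just proved to the $m$ pairs $(N(Z_i),N(Z_j))$ in $G\setminus(Z_1\cup\dots\cup Z_h)$. The resulting paths and the sets $Z_i$ form a $K_h$ minor, a contradiction. ∎

### 4.3 Flatness and rural divisions

**Lemma 6.** *The compass $K$ of a flat subdivided wall has a rural division.*

*Proof.* Among the families of subgraphs without isolated vertices that have Properties 1, 3, and 4, choose $\mathcal D$ with the fewest members. The family of single edges shows that a choice exists. Two flaps with the same boundary could be merged, and a vertex common to two flaps lies in both boundaries. So Property 2 holds.

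Let $T$ be the graph on $\bigcup_D\partial D$ obtained by making each $\partial D$ a clique. Note that $C\subseteq V(T)$. Represent each edge of $T$ by a path as in Property 3, in a flap whose boundary contains both its ends. Disjoint induced paths of $T$ use, in total, at most one edge inside each $\partial D$. They therefore lift to disjoint paths of $K$ with the same ends. In particular, $T$ has no cross.

We claim that
$$|N_T(Y)|\ge4\quad\text{for every non-empty }Y\subseteq V(T)\setminus C.\tag{1}$$
Otherwise take a connected counterexample $Y$, and let $D^*$ be the union of the flaps whose boundaries meet $Y$. There are at least two such flaps, and $\partial D^*\subseteq N_T(Y)$. Any two vertices of $N_T(Y)$ are joined by a path of $T$ through $Y$, which lifts to a walk in $D^*$ with no inner vertex in $N_T(Y)$. So $D^*$ has Properties 3 and 4, contrary to the choice of $\mathcal D$.

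By Proposition 2, $T$ has a drawing in a disk with the corners on the boundary in order. By (1), no triangle has a vertex in its interior, so every triangle bounds a face. Place the node representing $\partial D$ in the corresponding face if $|\partial D|=3$, on the corresponding edge if $|\partial D|=2$, and next to the corresponding vertex if $|\partial D|=1$. This draws the incidence graph.

Finally, suppose that fewer than $|\partial D|$ vertices separate $\partial D$ from $C$ in $T$. After deleting them, the vertices reachable from $\partial D$ form a set violating (1). Hence $T$ has $|\partial D|$ disjoint $(\partial D,C)$-paths. Choose them induced and lift them to $K$. ∎

## 5 The main proof

*Proof of Theorem 1.* Put $a=\mathbf{an}(H)<h$ and $p=14h^2$. Let $s$ be the least positive integer for which $\sigma=7sh^2$ satisfies
$$2^s>\sigma+p^2\sigma^h+m.\tag{2}$$
Set
$$n=2^s,\qquad u=2hpk,\qquad t=c(h)\cdot5un,\qquad f(h)=10hpn\cdot c(h)+2.$$
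Then $t+2\le f(h)\cdot k$. Also $s=O(h\log h)$, so $f(h)=2^{O(h^2\log h)}$.

Assume that $G$ has no $H$ minor, and hence no $K_h$ minor, and that $\mathbf{tw}(G)\ge t$. Choose an inclusion-minimal set $Y\subseteq V(G)$ such that
$$|N(Y)|\le a+2\quad\text{and}\quad\mathbf{tw}(G[Y])\ge t.\tag{3}$$
Such a set exists, since $V(G)$ satisfies (3). By Lemma 5, $G[Y]$ has a $(5un\times5un)$-grid minor. As $E_{5un,5u}$ has maximum degree three, $G[Y]$ contains a subdivision $M$ of it.

Draw $M$ in the plane according to its coordinates. A *rectangle* is the part of $M$ in a closed axis-parallel rectangle with integer corners. For odd $x$, the part of $M$ with first coordinate in $[x,x+1]$ is a *column*; it is connected and meets every row.

Divide the coordinates into $u\times u$ *tiles*. These form five horizontal *layers*, which we split into $n$ consecutive *blocks* of $5\times5$ tiles. The *box* $B_i$ is the rectangle spanned by the central $3\times3$ tiles of block $i$. Since $u$ is even and $u\ge2k+2$, the central tile contains a subdivided translate $W_i$ of the wall of height $k$. Let $P_i$ be its perimeter, and let $I_i=V(W_i)\setminus V(P_i)$, a connected set. A *lane* is a rectangle spanned by $p$ consecutive complete rows of the second or fourth layer.

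We use two routing facts.

**(R1)** *In a rectangle that is one tile wide, the left ends of any $q\le p$ rows can be joined to the right ends of any $q$ rows by disjoint paths that preserve the vertical order.*

The rectangle has at least $p$ columns, so Observation 1 gives the paths. Planarity gives the order.

**(R2)** *Choose a lane and some boxes, and assign to each chosen box a number in $[p]$. The union of the lane and these boxes contains disjoint left-to-right paths $T_1,\dots,T_p$, where $T_r$ follows the $r$-th lowest row of the lane outside the chosen boxes. If $B_i$ is assigned $r$, then $T_r$ meets $I_i$ and the other paths do not.*

In the middle third of such a box, let $T_r$ follow a row through $I_i$. Let the lower paths follow rows of the second layer, and the higher paths rows of the fourth. Apply (R1) in the left and right thirds.

**Claim 1.** *There is a set $S\supseteq N(Y)$ with $|S|\le\sigma$ such that, whenever $B_i$ avoids $S$, every path of $G\setminus S$ from $I_i$ to $M\setminus B_i$ has an inner vertex in $M$.*

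*Proof of Claim 1.* Fix $\Lambda\subseteq[n]$, and let $O=M\setminus\bigcup_{i\in\Lambda}B_i$. For every $i\in\Lambda$, delete $B_i\setminus I_i$ from $G$ and contract $I_i$ to a vertex $x_i$. Suppose that the resulting graph has $3h^2$ disjoint $(\{x_i:i\in\Lambda\},V(O))$-paths. Their inner vertices lie outside $M$.

At least $3m$ of these paths end on or above row $2u+1$, or at least $3m$ end on or below it. The cases are alike, so assume the former. The part $O^+$ of $O$ on or above that row is connected: boxes span the full width of every column they meet, so each vertex of $O^+$ can reach the top layer along a column. Moreover, $O^+$ has maximum degree three.

Root a spanning tree of $O^+$ at a leaf, and mark the ends of our paths. A minimal rooted subtree with at least two marks has at most three. Removing such subtrees one at a time gives $m$ disjoint paths of $O^+$ between marked vertices. Thus $G$ has $m$ disjoint paths joining $2m$ different sets $I_i$ in pairs, and otherwise avoiding the second layer and all boxes indexed by $\Lambda$.

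Match these paths with the $m$ pairs in $[h]$, and assign the two numbers of each pair to the two boxes at the ends of its path. Apply (R2) with a lane in the second layer, and add each of these sets $I_i$ to the path $T_r$ that meets it. We obtain a $K_h$ minor, a contradiction.

By Menger's theorem there is therefore a separator of size less than $3h^2$. Replace each $x_i$ in it by a vertex of $I_i$, and call the result $S_\Lambda$. If $i\in\Lambda$ and $B_i$ avoids $S_\Lambda$, then $S_\Lambda$ meets every path from $I_i$ to $O$ that has no inner vertex in $M$.

Now label the $n$ blocks by the binary strings of length $s$. Consider the $2s$ sets $\Lambda$ obtained by fixing one digit, and let $S$ be the union of $N(Y)$ and their sets $S_\Lambda$. Then $|S|\le a+2+6sh^2\le\sigma$. For every $i$ and every vertex $z$ of $M\setminus B_i$, one of these sets $\Lambda$ contains $i$ and does not contain the index of a box through $z$. The claim follows. ∎

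Call $i$ *clean* if $B_i$ avoids $S$. At most $\sigma$ indices are not clean. For clean $i$, let $X_i$ be the vertex set of the component containing $I_i$ in
$$G\setminus\bigl(S\cup(V(M)\setminus I_i)\bigr),$$
and put $A_i=N(X_i)\cap S$. By Claim 1, the sets $X_i$ are pairwise disjoint and
$$N(X_i)\subseteq A_i\cup V(B_i).\tag{4}$$
Also $X_i\subseteq Y$, because $X_i$ is connected, meets $Y$, and avoids $N(Y)$.

**Claim 2.** *At most $p^2\sigma^h$ clean indices satisfy $|A_i|\ge a$.*

*Proof of Claim 2.* Otherwise some set $A\subseteq S$ of size $a$ is contained in $A_i$ for $p^2$ clean indices $i$. The second layer contains $h>a$ disjoint lanes, so one of them avoids $A$. From left to right, split the $p^2$ boxes into $p$ groups of $p$, and assign the numbers $1,\dots,p$ within each group. Apply (R2), and add each of these sets $X_i$ to the path that meets $I_i$.

In the tile of the lane's layer just to the right of each group, consecutive paths are joined by subdivided vertical edges of the lane. Cut the paths just after each such tile. This gives a $(p\times p)$-grid minor in $G\setminus A$ in which every branch set contains some $X_i$, and is thus adjacent to every vertex of $A$.

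Choose $a$ vertices of $H$ whose deletion leaves a planar graph. Add to that planar graph one isolated vertex for each edge of $H$ between chosen vertices. The result has at most $h^2$ vertices, so it is a minor of our grid by Proposition 3. Let $A$ play the role of the chosen vertices, and contract each added vertex into one end of its edge. We obtain an $H$ minor, a contradiction. ∎

For clean $i$, a *swap* is a pair of disjoint paths in $G[V(B_i)\cup X_i]$, each from the left end of a row of $B_i$ to the right end of a row of $B_i$, such that the path that starts lower ends higher.

**Claim 3.** *Fewer than $m$ clean indices have a swap.*

*Proof of Claim 3.* Otherwise, send $h$ disjoint paths from left to right along the lowest $h$ rows of $M$. In a block with a swap, we can exchange any two consecutive paths. Indeed, use (R1) in the leftmost fifth of the block to lead these two to the swap, the lower paths to the first layer, and the higher paths to the fifth layer. Use (R1) in the rightmost fifth to return to the lowest $h$ rows.

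The graph $G[V(B_i)\cup X_i]$ is connected and meets only the two exchanged paths, so it contains a path between them. These graphs are disjoint for different $i$. With $m$ exchanges we can reverse the order of the $h$ paths, exchanging each pair once. This gives a $K_h$ minor, a contradiction. ∎

By (2) and Claims 2 and 3, some clean index $i$ has $|A_i|\le a-1$ and no swap. Fix this index, and let $c_1,\dots,c_4$ be the corners of $W_i$.

**Claim 4.** *The wall $W_i$ is flat in $G\setminus A_i$, and its compass there is $K=G[X_i\cup V(P_i)]$.*

*Proof of Claim 4.* Suppose that $X_i$ has a neighbor $z$ outside $A_i\cup V(P_i)$. By (4), $z$ lies in $B_i\setminus W_i$. It is strictly above the row through $c_1,c_2$ or strictly below the row through $c_4,c_3$. The cases are alike, so assume the former, and call that row $R$. Let $R'$ be the path that crosses $B_i$ along $R$, except that between $c_1$ and $c_2$ it follows the other arc of $P_i$.

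Let $U^+$ consist of the vertices of $B_i\setminus W_i$ strictly above $R$. Let $U^-$ consist of the vertices of $B_i$ strictly below $R$, the vertices of $R$ strictly between $c_1$ and $c_2$, and $X_i$. Both sets avoid $R'$. The set $U^+$ is connected around the top of $W_i$. The set $U^-$ is connected because vertical edges leave the interior of the $(c_1,c_2)$-subpath of $R$ both downwards and, as $k\ge2$, into $I_i$.

Since $z\in U^+$ has a neighbor in $U^-$, there is a path in $U^+\cup U^-$ from the upper left corner of $B_i$ to its lower right corner. Together with $R'$ it is a swap, a contradiction.

Hence $N(X_i)\subseteq A_i\cup V(P_i)$, and $K$ is the compass. A cross in $K$ would extend along the lowest and highest rows of $W_i$ to a swap. So $W_i$ is flat. ∎

By Lemma 6, $K$ has a rural division. Let $D$ be an internal flap, and put $Y'=V(D)\setminus\partial D$. Then $Y'\subseteq X_i$, so $Y'$ is a subset of $Y$, and a proper one since it avoids $P_i$. Every edge of $G\setminus A_i$ with an end in $Y'$ belongs to $K$, and therefore to $D$. Thus $N(Y')\subseteq\partial D\cup A_i$, which gives $|N(Y')|\le a+2$.

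By the minimality of $Y$ in (3), we have $\mathbf{tw}(G[Y'])\le t-1$. Hence $\mathbf{tw}(D)\le t+2\le f(h)\cdot k$, and the third outcome holds with the set $A_i$ and the wall $W_i$. ∎

If one defines the compass of a wall of height one to be $G[V(P)]$, the proof also covers $k=1$. All sets $I_i$, $X_i$, and $A_i$ are then empty, and Claims 1 and 2 are trivial.

As in [8], the case $\mathbf{an}(H)\le1$ needs no deletions.

**Corollary 1.** *Let $H$ be an $h$-vertex graph with $\mathbf{an}(H)\le1$. Every $H$-minor-free graph of treewidth greater than $f(h)\cdot k$ contains a flat subdivided wall of height $k$ whose compass has a rural division with all internal flaps of treewidth at most $f(h)\cdot k$.*

## References

1. C. Chekuri and J. Chuzhoy. Polynomial bounds for the grid-minor theorem. *J. ACM* 63, 2016.
2. J. Chuzhoy. Improved bounds for the flat wall theorem. *SODA* 2015. arXiv:1410.0276.
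3. J. Chuzhoy and Z. Tan. Towards tight(er) bounds for the excluded grid theorem. *J. Combin. Theory Ser. B* 146, 2021.
4. E. D. Demaine and M. Hajiaghayi. Linearity of grid minors in treewidth with applications through bidimensionality. *Combinatorica* 28, 2008.
5. R. Diestel, T. R. Jensen, K. Yu. Gorbunov, and C. Thomassen. Highly connected sets and the excluded grid theorem. *J. Combin. Theory Ser. B* 75, 1999.
6. Z. Dvořák. Lecture notes on graph minors, Lesson 2. Charles University.
7. F. V. Fomin, P. A. Golovach, and D. M. Thilikos. Contraction obstructions for treewidth. *J. Combin. Theory Ser. B* 101, 2011.
8. A. C. Giannopoulou and D. M. Thilikos. Optimizing the Graph Minors weak structure theorem. *SIAM J. Discrete Math.* 27, 2013. arXiv:1102.5762.
9. M. Gorsky, G. Stamoulis, D. M. Thilikos, and S. Wiederrecht. Catching rats in $H$-minor-free graphs. arXiv:2506.22857.
10. M. Hajiaghayi. A polynomial-time sixth-power excluded grid theorem. arXiv:2611.16755.
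11. K. Kawarabayashi and Y. Kobayashi. Linear min-max relation between the treewidth of an $H$-minor-free graph and its largest grid minor. *J. Combin. Theory Ser. B* 141, 2020.
12. K. Kawarabayashi, R. Thomas, and P. Wollan. A new proof of the flat wall theorem. *J. Combin. Theory Ser. B* 129, 2018.
13. A. Leaf and P. Seymour. Tree-width and planar minors. *J. Combin. Theory Ser. B* 111, 2015.
14. J. Li and D. Panigrahi. Deterministic min-cut in poly-logarithmic max-flows. *FOCS* 2020.
15. N. Robertson and P. D. Seymour. Graph minors. V. Excluding a planar graph. *J. Combin. Theory Ser. B* 41, 1986.
16. N. Robertson and P. D. Seymour. Graph minors. XIII. The disjoint paths problem. *J. Combin. Theory Ser. B* 63, 1995.
17. N. Robertson and P. D. Seymour. Graph minors. XVI. Excluding a non-planar graph. *J. Combin. Theory Ser. B* 89, 2003.
18. N. Robertson, P. D. Seymour, and R. Thomas. Quickly excluding a planar graph. *J. Combin. Theory Ser. B* 62, 1994.
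19. I. Sau, G. Stamoulis, and D. M. Thilikos. A more accurate view of the Flat Wall Theorem. arXiv:2102.06463.
20. P. D. Seymour. Disjoint paths in graphs. *Discrete Math.* 29, 1980.
21. C. Thomassen. 2-linked graphs. *European J. Combin.* 1, 1980.
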